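\documentclass[vecphys]{svmult}

\usepackage{amsmath}
\usepackage{amssymb}

\def\as{\alpha_\mathrm{s}}
\def\cL{{\cal L}}
\def\cK{{\cal K}}
\def\cB{{\cal B}}
\def\cD{{\cal D}}
\def\cT{{\cal T}}
\def\av#1{\langle #1\rangle}

\begin{document}

\title*{Non-global logarithms in QCD: exponential decay for gluon jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

Consider a process with a hard scale $Q$ in which radiation with energy
above $Q_0\ll Q$ is forbidden in a fixed angular region $G$, the gap,
and is left free elsewhere. The fraction $\Sigma$ of events passing this
veto is a non-global observable~\cite{DS}. Its leading logarithms,
$\as^nL^n$ with $L=\ln Q/Q_0$, build up a function of the single variable
\begin{equation}
  t=\int_{Q_0}^{Q}\frac{d\omega}{\omega}\,\frac{N\as(\omega)}{\pi}\,,
\end{equation}
where $N$ is the number of colours. At the time of the
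review~\cite{review}, $\Sigma(t)$ could be computed only numerically and
for $N\to\infty$.

In that limit $\Sigma$ follows from the Banfi--Marchesini--Smye
equation~\cite{BMS}, and the next-to-leading corrections are now also
available~\cite{NLL}. The decay at large $t$ is
Gaussian~\cite{BMS,Neill}, as in the Levin--Tuchin law of small-$x$
physics~\cite{LT}. For the decay $H\to gg$, which produces two colour
dipoles, ref.~\cite{Neill} gives
\begin{equation}
  \label{eq:gauss}
  \ln\Sigma_{gg}(t)\big|_{N=\infty}\simeq-v\,t^2\,,\qquad
  v=\min_{0<\gamma<1}\frac{\chi(\gamma)}{\gamma}\simeq4.883\,.
\end{equation}
The minimum is at $\gamma_c\simeq0.6275$, and $\chi$ is the BFKL
eigenvalue
\begin{equation}
  \label{eq:chi}
  \chi(\gamma)=\int_0^1\! du\,\frac{u^{-\gamma}+u^{\gamma-1}-2}{1-u}
  \ge\chi(1/2)=4\ln2\,.
\end{equation}

At finite $N$ the evolution equation is known~\cite{Weigert,CH}. It has
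been solved numerically~\cite{HU1,HU2,FPT}, and for the hemisphere mass
the series has been computed to six loops~\cite{KK}. For $H\to gg$,
refs.~\cite{HU2,FPT} found an unexpected, almost perfect agreement
between $N=3$ and $N=\infty$ in the range of $t$ they explored. To our
knowledge, the large-$t$ behaviour at finite $N$ has not been determined.

Here we show that the Gaussian law is false for gluon jets at finite $N$,
and find the form of decay that replaces it. Let $G$ be any non-empty
open region with piecewise smooth boundary, at non-zero distance from the
hard partons.

\medskip\noindent{\bf Theorem.} {\it For every $N\ge3$ there are positive
constants $c$, $C$ and $\kappa$, depending on $N$ and on the geometry,
such that for large $t$
\begin{equation}
  \label{eq:main}
  c\,t^{-2}\,e^{-2vt}\;\le\;\Sigma_{gg}(t)\;\le\;C\,e^{-\kappa t}\,.
\end{equation}
The upper bound holds for any colour-singlet system of outgoing hard
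partons with distinct directions.}\medskip

No expansion in $1/N$ or in the number of emissions is made. Comparing
with eq.~(\ref{eq:gauss}), the ratio of the exact rate to its large-$N$
limit grows like $e^{vt^2(1+o(1))}$, so the agreement seen in
refs.~\cite{HU2,FPT} cannot be an identity. The cause is colour
screening: each hard gluon can pair with a soft one into a singlet that
is too small to radiate into the gap. Singlet pairs were proposed as a
source of rapidity gaps, at fixed order, in ref.~\cite{BBL}.

We first recall the evolution equation, in the density-matrix (Lindblad)
form of refs.~\cite{CH,amp}. Directions are mapped stereographically to
the complex plane~\cite{Hatta}, in such a way that $\infty\in G$ and the
complement of $G$ lies in the unit disc. Parton $m$ has position $x_m$
and colour charge $T_m$, and $E_m\psi=\sum_cT_m^c\psi\otimes|c\rangle$
adds a gluon emitted from it. An observable $X$ assigns to each parton
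configuration an operator on its colour-singlet states. We write $X'$ for
its value after a gluon, with charge $T_z$, has been added at $z$.
Without a veto, averages obey $d\av{X}/dt=\av{\cL X}$, where
\begin{equation}
  \label{eq:L}
  \cL X=\frac{1}{\pi N}\int\! d^2z
  \Big[J^\dagger X'J-\frac12\{J^\dagger J,X\}\Big]\,,\qquad
  J=\sum_m\frac{E_m}{z-x_m}\,.
\end{equation}
An average over two helicities is understood. The second has conjugated
denominators, and all estimates for it follow by reflection.
Equivalently, one sums over two orthogonal linear polarisations $e$, with
$J=\sum_m(e\cdot g_m)E_m$ and $g_m=(z-x_m)/|z-x_m|^2$ regarded as a real
vector. We use three standard properties:
\begin{enumerate}
\item Collinear divergences cancel in eq.~(\ref{eq:L}) if $X'$ is
  H\"older continuous in $z$ and $X'E_m=E_mX$ at $z=x_m$. We apply $\cL$
  only to such $X$. As usual, the resummed rate is defined by the
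  evolution with the collinear regulator removed, and we take the
  existence of this limit as given.
\item Averages are taken with a positive density matrix. The veto deletes
  the configurations with a gluon in $G$. It replaces $\cL$ by $\cL_G$,
  in which the term $J^\dagger X'J$ is dropped for $z\in G$. We denote
  vetoed averages by $\av{X}_t$, so that $\Sigma(t)=\av{1}_t$. If
  $X\ge0$, then $\av{X}_t$ is at most its unvetoed value, and
  $d\av{X}_t/dt\le\av{\cL X}_t$.
\item The rate for an initial state $\psi$ is $\av{\psi|S_t|\psi}$, where
  $\partial_tS_t=\cL_GS_t$, $S_0=1$ and $0\le S_t\le1$. Between singlets,
  $S_t$ is the average of $\bigotimes_mU(x_m)$ over a random $SU(N)$
  field $U$, whose distribution does not depend on the
  partons~\cite{Weigert,HU1,HU2}.
\end{enumerate}
Below, $c$ and $C$ denote positive constants that may change from line to
line.

Observables quadratic in the charges evolve linearly at any $N$. Let
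$W=-\sum_{m<n}w_{mn}T_m\cdot T_n$, where $w_{mn}=w(x_m,x_n)$ is symmetric
and vanishes at coincident points. Since $W'E_m=E_mW$ at $z=x_m$,
\begin{equation}
  \label{eq:D}
  D\equiv W'J-JW=\sum_{m,n}\frac{w_{mn}-w_{zn}}{z-x_m}\;T_z\!\cdot T_n\,E_m\,,
\end{equation}
and the colour algebra gives
\begin{equation}
  \label{eq:swap}
  T_z\!\cdot T_n\,E_m+T_z\!\cdot T_m\,E_n=-N\delta_{mn}E_m\,.
\end{equation}
The integrand of $\cL W$ is the Hermitian part of $J^\dagger D$. With
linear polarisations, the terms involving three distinct partons are
anti-Hermitian. By colour conservation the others sum to
\[
  \frac N2\sum_{m\ne n}T_m\cdot T_n\,(g_m^2-g_m\cdot g_n)
  (w_{mn}-w_{zm}-w_{zn})\,.
\]
Hence $\cL W$ has the same form as $W$, with $w$ replaced by
\begin{equation}
  \label{eq:bfkl}
  \int\frac{d^2z}{2\pi}K_{xy}(z)\,(w_{xz}+w_{zy}-w_{xy})\,,\qquad
  K_{xy}(z)=\frac{|x-y|^2}{|x-z|^2|y-z|^2}\,.
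\end{equation}
This is the dipole BFKL operator~\cite{dipole}. Its evolution preserves
pointwise inequalities between functions $w$. For $0<\gamma<1$, both
$|x-y|^{2\gamma}$ and $K_{xy}(z_0)^\gamma$ are eigenfunctions with
eigenvalue $\chi(\gamma)$~\cite{Lipatov}.

\medskip
We now prove the lower bound, starting from the fact that small singlets
survive. Let $\psi$ be a product of colour-singlet gluon pairs $(x,y)$,
all at least a fixed distance away from $G$. Then
\begin{equation}
  \label{eq:small}
  1-\av{\psi|S_t|\psi}\le C\,e^{\chi(\gamma_c)t}
  \sum_{\rm pairs}|x-y|^{2\gamma_c}\,.
\end{equation}
Indeed, the left-hand side is
$(\pi N)^{-1}\int_0^td\tau\,\av{\int_Gd^2z\,J^\dagger J}_\tau$. Let $r_z$
be the distance from $z\in G$ to the boundary of $G$. On surviving
configurations we may replace $1/(z-x)$ in $J$ by
$f_z(x)=(\bar z-\bar x)/\max(|z-x|,r_z)^2$. The result is a positive
quadratic observable, so we may then remove the veto. Now $f_z(x)$ is a
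1-Lipschitz function of $1/(z-x)$, and $|f_z|\le1/r_z$. The kernel of
this observable therefore obeys
\[
  \int_G d^2z\,|f_z(x)-f_z(y)|^2\le
  \int_G d^2z\,(2/r_z)^{2-2\gamma_c}K_{xy}(z)^{\gamma_c}\,.
\]
The right-hand side is an eigenfunction of eq.~(\ref{eq:bfkl}). Since
$\gamma_c>1/2$ the integral converges at the boundary of $G$, and for the
initial pairs it is at most $C|x-y|^{2\gamma_c}$. This proves
eq.~(\ref{eq:small}).

For a single pair, the left-hand side of eq.~(\ref{eq:small}) is the mean
of $\|U(x)-U(y)\|^2/[2(N^2-1)]$, with adjoint matrices and the
Hilbert--Schmidt norm. By property 3, moving one gluon from $x$ to $y$
thus changes $S_t$ in operator norm by at most
\begin{equation}
  \label{eq:holder}
  C\,e^{\chi(\gamma_c)t/2}\,|x-y|^{\gamma_c}\,.
\end{equation}

Set $\theta=\theta_0e^{-vt/2}$, with $\theta_0$ a small constant. Take
two or three gluons away from $G$, with separations at least $\theta/2$.
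In $\cL_GS_\tau$, $\tau\le t$, split off a disc of radius $\theta^{10}$
around each of them. Within such a disc $J=E_m/(z-x_m)+O(1/\theta)$. By
property 1 and eq.~(\ref{eq:holder}), the discs contribute at most
$C(\theta^{10\gamma_c}e^{\chi(\gamma_c)t/2}+\theta^9)\le C\theta^5$ in
norm. For two or three gluons all $T_m\cdot T_n$ are numbers, so the
remaining virtual term is $-\Gamma S_\tau$ with a number
$0\le\Gamma\le C\ln(1/\theta)\le Ct$. The remaining real term is
positive. Integrating over an interval of length $1/t$ gives
\begin{equation}
  \label{eq:duhamel}
  S_\tau\ge c\int_0^{1/t}\!d\tau'\int_{\cal A}d^2z\;
  J^\dagger S'_{\tau-\tau'}J-C\theta^5
\end{equation}
for $1/t\le\tau\le t$ and any region ${\cal A}$ outside $G$ and the discs.

We apply eq.~(\ref{eq:duhamel}) twice to the hard gluons at $x_1,x_2$.
The first soft gluon is put in the annulus $\theta/2<|x_3-x_1|<\theta$.
It has weight $NK_{x_1x_2}(x_3)$ and leaves the normalised state
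$\psi_3\propto f^{a_1a_2a_3}$. The second is put in
$\theta/2<|x_4-x_2|<\theta$. Its amplitude is
\[
  e\cdot(g_2-g_1)\,E_2\psi_3+e\cdot(g_3-g_1)\,E_3\psi_3\,,
\]
with all $g_m$ evaluated at $z=x_4$. Polarisations add in probability, so
we may keep only the one orthogonal to $g_2-g_1$. This removes the
collinear pole and leaves the normalised state
$\psi_4\propto f^{a_1a_2c}f^{ca_3a_4}$.

The overlap of $\psi_4$ with the normalised screened state
$\psi_s\propto\delta^{a_1a_3}\delta^{a_2a_4}$ has modulus
$(N^2-1)^{-1/2}$. From $0\le S_\tau\le1$ and eq.~(\ref{eq:small}),
\[
  \av{\psi_4|S_\tau|\psi_4}^{1/2}\ge|\av{\psi_s|S_\tau|\psi_4}|
  \ge\frac1{\sqrt{N^2-1}}-C\theta_0^{\gamma_c}
  \ge\frac1{2\sqrt{N^2-1}}
\]
for small $\theta_0$. The vector $e$ does not depend on $x_3$, while
$g_3-g_1$ is, to first order, an invertible linear function of $x_3-x_1$.
Hence $\int d^2x_3\,K_{x_1x_2}(x_3)[e\cdot(g_3-g_1)]^2\ge c\theta^2$. The
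$x_4$ integral gives another factor $c\theta^2$, so that
$\Sigma_{gg}(t)\ge c\,\theta^4/t^2-C\theta^5$. This is the lower bound in
eq.~(\ref{eq:main}).

\medskip
The upper bound is harder, since any gluon may be screened later and one
cannot follow individual dipoles. We follow instead the colour charge
visible at an angular resolution $\delta$. Define
\begin{equation}
\begin{split}
  \rho(k)&=\sum_me^{-ik\cdot x_m}T_m\,,\qquad
  E(k)=\sum_me^{-ik\cdot x_m}E_m\,,\\
  W[h]&=\int\! d^2k\,\mu(k)\,|\rho(k)|^2\,,\qquad
  \mu(k)=\frac{h(|k|^2)}{\pi|k|^2}\,,
\end{split}
\end{equation}
where $|\rho|^2=\rho^\dagger\!\cdot\rho=E^\dagger E$. On singlets $W[h]$
is a quadratic observable, and $h(s)=s^{-\gamma}$ corresponds to
$w\propto|x-y|^{2\gamma}$. For Mellin superpositions of such powers,
eqs.~(\ref{eq:chi}) and~(\ref{eq:bfkl}) give
\begin{equation}
  \cL W[h]=W[\cK h]\,,\qquad
  \cK h(s)=\int_0^1\! du\,\frac{h(us)+h(s/u)/u-2h(s)}{1-u}\,.
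\end{equation}
The fluctuations of $W[h]$ will be controlled by
\begin{equation}
  \cB h(s)=2h(s)+\int_0^1\! du\,\frac{[h(us)-h(s)]^2}{(1-u)\,h(us)}\,.
\end{equation}
We use a small negative power of $W[h]$ as a Lyapunov function, a device
borrowed from the theory of random flows~\cite{BS}. Steps 1--3 show that
this function decreases, step 4 shows that complete screening is rare,
and step 5 combines the two facts. The constants in all operator
inequalities are independent of the number and positions of the partons.

\medskip\noindent{\it Step 1: the weight.}
Fix $\gamma_1=1-1/2000$ and take
\begin{equation}
  \label{eq:h}
  h(s)=h_0\,s^{1/2}\,(1+s^\epsilon)^{-(\gamma_1+1/2)/\epsilon}\,,
\end{equation}
with $h_0$ such that $\int d^2k\,\mu=1$. The local exponent
$\gamma(s)=-d\ln h/d\ln s$ increases from $-1/2$ to $\gamma_1$, with
$d\gamma/d\ln s\le\epsilon$. For small enough $\epsilon$ and all $s$,
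\begin{equation}
  \label{eq:weight}
  \cK h\ge2h\,,\qquad \cB h\le\tfrac65\,\cK h\,.
\end{equation}
If not, there would be a sequence of violations with $\epsilon\to0$ and
$\gamma(s)\to\gamma\in[-1/2,\gamma_1]$. Along it
$h(us)/h(s)\to u^{-\gamma}$ for every $u>0$, and
$|\ln[h(us)/h(s)]|\le\gamma_1|\ln u|$. By dominated convergence $\cB h/h$
has a finite limit, equal to $\chi(\gamma)+2-1/\gamma$ if $\gamma>0$. By
Fatou's lemma $\liminf\cK h/h$ is at least $\chi(\gamma)$ if $\gamma>0$,
and is infinite otherwise. But $\chi>2$, eq.~(\ref{eq:chi}) gives
$\chi(\gamma)\ge1/(1-\gamma)$, and
$(2-1/\gamma)(1-\gamma)\le3-2\sqrt2<1/5$. This is a contradiction.

We fix such an $\epsilon$ and note four further properties. First,
$2h\le\cB h\le Ch$. Second, $\cK h/h\to\chi(\gamma_1)\ge2000$ as
$s\to\infty$. Third, $\cK h\to\int ds\,h/s=1$ as $s\to0$, so that
$\cK h\ge c\min(1,s^{-\gamma_1})$. Fourth,
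$-4\le d\ln\mu/d\ln|k|\le-1$, which gives the convolution bound
$(\mu*\mu)(k)\le2\mu(k/2)\le32\mu(k)$.

\medskip\noindent{\it Step 2: the effect of one emission.}
Let $W=W[h]$ and $R=(W+\zeta)^{-1}$, with $\zeta>0$. Using
$R'J=JR-R'DR$ and its adjoint in eq.~(\ref{eq:L}), we obtain the exact
identity
\begin{equation}
  \label{eq:res}
  \cL R=R\Big[-W[\cK h]+\frac1{\pi N}\int\! d^2z\,D^\dagger R'D\Big]R\,.
\end{equation}
To estimate $D$ define, with $q=k+p$,
\begin{equation}
  \cD[b]=\int\! d^2k\,d^2p\;b(k,p)\,e^{iq\cdot z}\;T_z\!\cdot\rho(p)\,E(k)\,.
\end{equation}
We treat momenta in denominators as complex numbers, so that
$1/z=\int d^2k\,e^{ik\cdot z}/(2\pi ik)$, and write $h_p=h(|p|^2)$. Then
eq.~(\ref{eq:D}) reads $D=\cD[b]$ with
$b=\mu(p)(1/k-1/q)/(i\pi)=h_p/(i\pi^2\bar p\,k\,q)$. In momentum space
eq.~(\ref{eq:swap}) is
\begin{equation}
  \label{eq:swapk}
  T_z\!\cdot\rho(p)\,E(k)+T_z\!\cdot\rho(k)\,E(p)=-NE(k+p)\,.
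\end{equation}
We use it to exchange $k$ and $p$ in the region $|p|>|k|$, and find
\begin{equation}
  \label{eq:split}
\begin{split}
  D&=\cD[b_0]+D_1\,,\qquad
  b_0=\frac{\Theta(|k|-|p|)}{i\pi^2q}
  \Big(\frac{h_p}{\bar p\,k}-\frac{h_k}{\bar k\,p}\Big)\,,\\
  D_1&=-N\int\! d^2q\,e^{iq\cdot z}\frac{E(q)}{q}
  \int_{|p|>|q-p|}\frac{d^2p\;h_p}{i\pi^2\,\bar p\,(q-p)}\,.
\end{split}
\end{equation}
The last $p$ integral is at most $C\min(1,|q|^{-2\gamma_1})$ in modulus.
By Plancherel's theorem and step 1,
\begin{equation}
  \label{eq:D1}
  \int\! d^2z\,D_1^\dagger D_1\le C\,W[\cK h]\,.
\end{equation}

Any $\cD[b]$ factorises as $\cT Y$, where
\[
  (Y\phi)_p(z)=\int\! d^2k\,\frac{b(k,p)}{\mu(p)}\,e^{iq\cdot z}E(k)\phi\,,
  \qquad
  \cT y=\int\! d^2p\,\mu(p)\,T_z\!\cdot\rho(p)\,y_p\,.
\]
Norms in the label $p$ are taken with $d^2p\,\mu(p)$, and those in $z$
with $d^2z$. On states containing the new gluon, an unprimed $W$ acts on
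the old partons only. The Cauchy--Schwarz inequality and Plancherel's
theorem give
\begin{equation}
  \label{eq:CS}
  \cT\cT^\dagger\le NW\,,\qquad
  Y^\dagger Y=(2\pi)^2\int\! d^2k\,d^2p\,
  \frac{|b(k,p)|^2}{\mu(p)}\,|\rho(k)|^2\,.
\end{equation}
Let $\varphi$ be the angle between $k$ and $p$. For $|p|<|k|$,
\[
  |b_0|^2=\frac{(h_p-h_k)^2+4h_ph_k\sin^2\varphi}{\pi^4|p|^2|k|^2|q|^2}\,.
\]
The azimuthal averages of $1/|q|^2$ and $4\sin^2\varphi/|q|^2$ are
$1/(|k|^2-|p|^2)$ and $2/|k|^2$. For $b=b_0$ we therefore have
\begin{equation}
  \label{eq:YY}
  Y^\dagger Y=4\pi\,W[\cB h]\,.
\end{equation}

The first inequality in eq.~(\ref{eq:CS}) must be sharpened. We need it
only on states $\xi=\sum_c\xi^c\otimes|c\rangle$ that are singlets of the
old partons together with the new gluon. Put $Z_p^{ac}=\rho^a(p)\xi^c$.
Then $\|Z\|^2=\av{\xi|W|\xi}$ and $\|\cT^\dagger\xi\|^2=N\|PZ\|^2$, where
$P$ projects the index pair $(a,c)$ on the antisymmetric adjoint
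representation. Let $\Omega$ be the scalar product of the two adjoint
generators acting on this pair. It equals $-N/2$ on the range of $P$ and
its largest eigenvalue is $1$, so $(1+N/2)P\le1-\Omega$. Since $\mu$ is
even, only the commutator of $\rho(-p)$ and $\rho(p)$ contributes to
$\av{Z|\Omega|Z}$, which equals
$\frac N2\av{\xi|\rho(0)\cdot T_z|\xi}=-\frac{N^2}2\|\xi\|^2$. Thus, on
these states,
\begin{equation}
  \label{eq:colour}
  \cT\cT^\dagger\le\beta\,(W+N^2/2)\,,\qquad \beta=\frac{2N}{N+2}\,.
\end{equation}

\medskip\noindent{\it Step 3: a decreasing observable.}
Take a large constant $\Lambda\ge N^2/2$, and put $\eta=\Lambda^{-1/2}$,
$A=W+\Lambda$, $R=(A+\lambda)^{-1}$ and $V=W[\cK h]$. With $\nu=1/50$,
define
\[
  F=A^{-\nu}=\int\! d\sigma\,R\,,\qquad
  d\sigma=\frac{\sin\pi\nu}{\pi}\,\lambda^{-\nu}d\lambda
  \quad(0<\lambda<\infty)\,.
\]
We claim that, for $\Lambda$ large enough,
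\begin{equation}
  \label{eq:super}
  \cL F\le-\frac1{100}\int\! d\sigma\,RVR\,.
\end{equation}
In this step the constants $C$ do not depend on $\Lambda$.

The ordering of operators is controlled by the commutator
\begin{equation}
  \label{eq:comm}
  [W,E(k)]=-\int\! d^2p\,\mu(p)
  \big[2\,T_z\!\cdot\rho(p)\,E(k-p)+NE(k)\big]\,.
\end{equation}
From eq.~(\ref{eq:CS}) and $\mu*\mu\le32\mu$, any colour state $\phi$,
singlet or not, obeys
$\int d^2k\,\mu(k)\,\|A^{-1/2}[W,E(k)]\phi\|^2\le C\av{\phi|W|\phi}$.
Both $Y$ and $\cT^\dagger$ are linear in $\rho$, and $2h\le\cB h\le Ch$.
It follows that
\begin{equation}
  \label{eq:comm2}
  \|A^{-1/2}[W,Y]\phi\|\le C\|Y\phi\|\,,\qquad
  \|A^{-1/2}[W,\cT^\dagger]A^{-1/2}\|\le C\,.
\end{equation}
We have $A^{-1/2}=\pi^{-1}\int d\lambda\,\lambda^{-1/2}R$ and
$\|RA^{1/2}\|^2\le1/(\Lambda+\lambda)$. The second bound therefore gives
$\|[A^{-1/2},\cT^\dagger]\|\le C\eta$. Together with
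eq.~(\ref{eq:colour}), this shows that both $\cT\cT^\dagger$ and
$\cT^\dagger\cT$ are at most $\beta'A$, with $\beta'=\beta+C\eta$. Since
inversion reverses the order of positive operators,
\begin{equation}
  \label{eq:TRT}
  \cT^\dagger R\,\cT\le
  \cT^\dagger\frac{\beta'}{\cT\cT^\dagger+\beta'\lambda}\cT
  =\frac{\beta'\,\cT^\dagger\cT}{\cT^\dagger\cT+\beta'\lambda}
  \le\beta'AR\,.
\end{equation}
Moreover $\rho'(p)=\rho(p)+e^{-ip\cdot z}T_z$ implies
$W'\ge(1-\eta)W-N/\eta$, and hence $R'\le R/(1-N\eta)$.

For a singlet $\phi$ put $y=YR\phi$ and $\tilde y=RY\phi$. Then
$y-\tilde y=R[W,Y]R\phi$, so $\|y-\tilde y\|\le C\eta\|y\|$ by
eq.~(\ref{eq:comm2}). Equations~(\ref{eq:weight}) and~(\ref{eq:YY}) give
$\|y\|^2\le\frac{24\pi}5\av{\phi|RVR|\phi}$. Combining these facts with
eqs.~(\ref{eq:split}), (\ref{eq:D1}), (\ref{eq:TRT}) and $R\le\eta^2$, we
get
\[
  \int\! d^2z\,\av{\phi|RD^\dagger R'DR|\phi}\le
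  \beta\,\av{\tilde y|AR|\tilde y}+C\eta\,\av{\phi|RVR|\phi}\,.
\]
In the first term all resolvents stand together, and we can use
$\int d\sigma\,AR^3=\frac{1+\nu}2\int d\sigma\,R^2$. Integrating
eq.~(\ref{eq:res}) with $d\sigma$ then yields
\[
  \cL F\le\Big[-1+\frac{24\,(1+\nu)}{5\,(N+2)}+C\eta\Big]
  \int\! d\sigma\,RVR\,.
\]
For $N\ge3$ the middle term is at most $0.9792$. This proves
eq.~(\ref{eq:super}), and we now fix $\Lambda$.

Let $W_\delta$, $V_\delta$ and $F_\delta$ be the operators built from
$h(\delta^2s)$. They probe the charge at resolution $\delta$. By scale
invariance they obey eq.~(\ref{eq:super}) for every $\delta$.

\medskip\noindent{\it Step 4: complete screening is rare.}
Equation~(\ref{eq:super}) gives no decay rate where $W_\delta$ is close
to zero. Let $\Pi_\delta$ project on the singlet states with
$W_\delta\le N/4$. We show that, for some constant $C_0$,
\begin{equation}
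  \label{eq:rare}
  \av{\Pi_\delta}_\tau\le C\,\delta^{2\gamma_1}e^{C_0\tau}\,.
\end{equation}
With $W_*=W[s^{-\gamma_1}]$, this follows from the two inequalities
\begin{equation}
  \label{eq:two}
  \cL\,(W_*+\zeta)^{-1}\le C_0\,(W_*+\zeta)^{-1}\,,\qquad
  \Pi_\delta W_*\Pi_\delta\le C\delta^{2\gamma_1}\,.
\end{equation}
Indeed, the second implies
$\Pi_\delta\le C\delta^{2\gamma_1}(W_*+\delta^{2\gamma_1})^{-1}$, the
first bounds the growth of this operator, and $W_*$ is strictly positive
on the hard configuration.

For the first inequality we use eq.~(\ref{eq:split}) with
$h=s^{-\gamma_1}$, doing the azimuthal integral first near $p=0$. By
scaling and rotation covariance, $D_1$ is a multiple of
\[
  M=\int\! d^2q\,e^{iq\cdot z}\,|q|^{-2\gamma_1}E(q)/q\,.
\]
Let $\cD'[b]$ be $\cD[b]$ with $\rho'(p)$ in place of $\rho(p)$, so that
\[
  \cD'[b]-\cD[b]=N\int\! d^2k\,e^{ik\cdot z}E(k)\int\! d^2p\,b(k,p)\,.
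\]
Since $\int d^2p\,b_0=h_k/(i\pi k)$, we see that $D$ equals $\cD'[b_0]$
plus a multiple of $M$.

The operator $M$ can be put in the same form. Take
$b_1=j(p/k)\,|q|^{-2\gamma_1-2}/q$, where $j(u)=j(1/u)\ge0$ is a bump
function of the complex variable $u$, supported near $u=1$. As $b_1$ is
symmetric, eq.~(\ref{eq:swapk}) gives
\[
  \cD'[b_1]=NM\int\! d^2u\,j(u)
  \Big[\frac{|1+u|^{-2\gamma_1-2}}{1+u}-\frac1{2|1+u|^4}\Big]\,.
\]
At $u=1$ the bracket is $2^{-2\gamma_1-3}-2^{-5}>0$, so the integral is
non-zero for a narrow bump. Hence $D=\cD'[b]$, where $b$ is a linear
combination of $b_0$ and $b_1$. Equation~(\ref{eq:CS}), applied to
$\rho'$ and $W_*'$ at each $z$, gives
$\int d^2z\,D^\dagger(W_*'+\zeta)^{-1}D\le NY^\dagger Y=CW_*$. The last
equality holds by scaling, and $C$ is finite because
$\cB s^{-\gamma_1}$ is. The first inequality in eq.~(\ref{eq:two}) now
follows from eq.~(\ref{eq:res}).

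The second inequality expresses the quantisation of colour charge. By
scaling we set $\delta=1$ and drop the subscript. From
eq.~(\ref{eq:swapk}),
$\int d^2p\,\mu(p)\,T_z\!\cdot\rho(p)E(-p)=-\frac N2E(0)$. Apply this to
a state $\phi$ of adjoint total charge, and take the scalar product with
$E(0)\phi$. Equation~(\ref{eq:CS}) gives
$\frac{N^2}2\|\phi\|^2\le N\av{\phi|W|\phi}$. So $W\ge N/2$ on adjoint
states.

Let $X$ map $\phi$ to the function $k\mapsto|k|^{-1-\gamma_1}E(k)\Pi\phi$
on the disc $|k|<k_0$, with measure $d^2k$. For each configuration
$\|X\|$ is finite, because $E(k)=O(k)$ on singlets. The modes with
$|k|>k_0$ are controlled by $W$, so that
\begin{equation}
  \label{eq:X1}
  \Pi W_*\Pi\le\|X\|^2+C(k_0)\,.
\end{equation}
In the range of $X$ the old partons have adjoint charge. Writing
$X=W^{-1}(XW+[W,X])$, we therefore find
\begin{equation}
  \label{eq:X2}
  \|X\|\le\tfrac12\|X\|+\|W^{-1/2}[W,X]\|\,.
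\end{equation}
The bracket in eq.~(\ref{eq:comm}) is odd under
$p\leftrightarrow p'=k-p$. We can thus restrict that integral to
$|p|<|p'|$ and replace $\mu(p)$ by $\mu(p)-\mu(p')$, which lies between
$0$ and $4\mu(p)|k|/|p'|$. The coefficient of $E(k)$ then tends to zero
with $k$, since $\mu$ is integrable. By eq.~(\ref{eq:CS}), the other term
contributes at most $C\sup_{p'}I(p')\,\|\Pi W_*\Pi\|$ to
$\|W^{-1/2}[W,X]\|^2$, where
\[
  I(p')=|p'|^{2\gamma_1}\int_{|k|<k_0,\;|k-p'|<|p'|}
  d^2k\,|k|^{-2\gamma_1}\mu(k-p')\,.
\]
Since $h_p\le C\min(1,|p|)$, we have $I\le C|p'|$ for $|p'|\le2k_0$, and
$I\le Ch_{p'}(k_0/|p'|)^{2-2\gamma_1}$ otherwise. In both cases
$I\le Ck_0^{2-2\gamma_1}$. By eq.~(\ref{eq:X1}), for a small enough fixed
$k_0$ the last term of eq.~(\ref{eq:X2}) is at most $\frac14\|X\|+C$.
Hence $\|X\|\le C$ for all configurations, and eq.~(\ref{eq:X1})
completes the proof of eq.~(\ref{eq:two}).

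\medskip\noindent{\it Step 5: changing the resolution.}
We have $V_\delta\ge2W_\delta$ by eq.~(\ref{eq:weight}). On surviving
configurations, which lie in the unit disc, there is also a $\delta_0\ge1$
such that
\begin{equation}
  \label{eq:fast}
  V_\delta\ge1200\,W_\delta\qquad\mbox{for }\delta\ge\delta_0\,.
\end{equation}
To see this, choose $s_0$ such that $\cK h\ge1500\,h$ for $s\ge s_0$. On
these configurations $\rho(k)$ acts on singlets as $\sum_mf(x_m)T_m$,
where $f$ is $e^{-ik\cdot x}-1$ times a fixed smooth cutoff. Expanding
$f$ in Fourier modes and using the Cauchy--Schwarz inequality, we find
$|\rho(k)|^2\le C|k|^2\delta^{2\gamma_1}W_\delta$ for $|k|\le1\le\delta$.
The modes with $\delta^2|k|^2<s_0$ thus contribute at most
$C\delta^{2\gamma_1-2}W_\delta$ to $W_\delta$. For large $\delta$ this is
less than $W_\delta/5$, which proves eq.~(\ref{eq:fast}).

Let now $\delta$ increase with the evolution variable $\tau$. Since
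$\gamma(s)<1$, we have $\delta\,\partial_\delta W_\delta\ge-2W_\delta$,
and eq.~(\ref{eq:super}) gives
\begin{equation}
  \label{eq:moving}
  \frac{d}{d\tau}\av{F_\delta}_\tau\le\int\! d\sigma\,
  \Big\langle R\Big(2\,\frac{d\ln\delta}{d\tau}\,W_\delta
  -\frac{V_\delta}{100}\Big)R\Big\rangle_\tau\,.
\end{equation}
We divide the interval $[0,t]$ into three parts:
\begin{enumerate}
\item For $\tau\le t_1$ we keep $\delta$ fixed. As
  $\int d\sigma R^2=\nu F/A$, the right-hand side of
  eq.~(\ref{eq:moving}) is at most
  $-c_1\av{F_\delta}_\tau+C\av{\Pi_\delta}_\tau$, with
  $c_1=\nu N/[50(N+4\Lambda)]$. Choosing $\delta=e^{-(C_0+c_1)t_1}$ and
  using eq.~(\ref{eq:rare}), we obtain
  $\av{F_\delta}_{t_1}\le Ce^{-c_1t_1}$.
\item Next we take $d\ln\delta/d\tau=1/100$ until $\delta=\delta_0$.
  Here $\av{F_\delta}_\tau$ does not increase. If $t_1$ is a small enough
  fixed fraction of $t$, this part ends before $t/2$ for large $t$.
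\item For the rest we take $d\ln\delta/d\tau=6$. By eq.~(\ref{eq:fast}),
  $\av{F_\delta}_\tau$ again does not increase.
\end{enumerate}
At $\tau=t$ we thus have $\av{F_\delta}_t\le Ce^{-ct}$ and
$\delta\ge e^{3t}$. Since $h(s)\le Cs^{-1/2}$, the unvetoed BFKL
evolution gives $\av{W_\delta}_t\le C\delta^{-1}e^{\chi(1/2)t}$. Finally
$1\le(2\Lambda)^\nu F_\delta+W_\delta/\Lambda$, and therefore
\[
  \Sigma(t)\le Ce^{-ct}+Ce^{-(3-4\ln2)t}\,.
\]
As $4\ln2<3$, this completes the proof of the theorem.

\medskip
For quark jets the situation is different, because gluons cannot screen a
fundamental charge. Let $G$ be a rapidity slice of width $\Delta y$
between a quark and an antiquark. In coordinates centred on the quark it
is an annulus. Along any concentric circle in it,
$\oint dz\,J=2\pi i\sum_{\rm inside}E_m$. The partons inside cannot form
a singlet, so the Casimir of their total charge is at least $C_F$. The
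Cauchy--Schwarz inequality on each circle gives
$\int_Gd^2z\,J^\dagger J\ge2\pi C_F\Delta y$, and hence
\begin{equation}
  \label{eq:quark}
  \Sigma_{q\bar q}(t)\le\exp\Big(-\frac{2C_F}{N}\,\Delta y\;t\Big)\,.
\end{equation}
Together with eq.~(\ref{eq:main}), this excludes the Casimir scaling
$\Sigma_{gg}=\Sigma_{q\bar q}^{N/C_F}$ at large $t$ whenever
$\Delta y>v$. For $\Delta y>vN/C_F$, about $11$ for $N=3$, one even has
$\Sigma_{gg}/\Sigma_{q\bar q}\to\infty$.

All these statements concern the leading-logarithmic function
$\Sigma(t)$, that is, the limit $\as\to0$ at fixed $t$. The constants $c$
and $\kappa$ produced by the proof are small and far from optimal, so
eq.~(\ref{eq:main}) does not locate the crossover from Gaussian to
exponential decay, and does not conflict with the numerical agreement
seen at moderate $t$. We have not determined the exact decay rate, only
that it lies between $\kappa>0$ and $2v\simeq9.77$. Whether quark jets
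keep a Gaussian tail at finite $N$ also remains open.

\end{document}
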